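\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\gR{\mathcal{R}}
\def\gS{\mathcal{S}}
\def\gO{\mathcal{O}}
\def\gG{\mathcal{G}}
\def\ol{\overline}
\def\real{\mathop{\rm Re}\nolimits}
\def\imag{\mathop{\rm Im}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\renewcommand\phi{\varphi}
\newcommand{\simast}{\stackrel{\ast}{\sim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Toeplitz operators with invertible matrix symbol are asymmetric truncated Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C\^amara and Partington proved that an asymmetric truncated Toeplitz operator is equivalent after extension to a Toeplitz operator with a triangular $2\times2$ symbol. We prove the converse. Every Toeplitz operator whose $2\times 2$ symbol is invertible in $L_\infty$ is equivalent after extension, for all $1<p<\infty$ at once, to a scalar asymmetric truncated Toeplitz operator, and the two inner functions may be taken to be interpolating Blaschke products. For $p\ne2$ invertibility of the symbol is also necessary. Symbols of order $n=k+l$ lead to $l\times k$ matrices of such operators, and this size is optimal among reductions that do not depend on $p$.
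\end{abstract}

\noindent {\bf Keywords:} Truncated Toeplitz operator, block Toeplitz operator, equivalence after extension, interpolating Blaschke product, factorisation.

\noindent{\bf MSC:} 47B35, 47A68, 30H10, 30J10.

\section{Introduction}\label{sec:1}

Sarason's truncated Toeplitz operators (TTO) \cite{sarason} and their asymmetric versions (ATTO) \cite{CP17} are often studied by passing to a Toeplitz operator with a matrix symbol of a rather special triangular shape. The purpose of this paper is to determine which matrix Toeplitz operators are reached in this way.

Let $H_p^\pm$ be the Hardy spaces of the upper and lower half-planes, with $1<p<\infty$, and let $P^\pm$ be the Riesz projections in $L_p=L_p(\RR)$. An inner function $\theta$ determines the model space $K_\theta=H_p^+\cap\theta H_p^-$ and the projection $P_\theta=\theta P^-\ol\theta P^+$ onto it. Given inner functions $\theta,\alpha$ and a matrix $g\in L_\infty^{l\times k}$, we call
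\[
A_g^{\alpha,\theta}:(K_\theta)^k\to(K_\alpha)^l,\qquad A_g^{\alpha,\theta}\phi=P_\alpha(g\phi),
\]
an $l\times k$ ATTO. It is \emph{scalar} if $k=l=1$, and it is a TTO, written $A_g^\theta$, if $k=l$ and $\alpha=\theta$. No divisibility relation between $\alpha$ and $\theta$ is assumed. The Toeplitz operator with symbol $G\in L_\infty^{n\times n}$ is $T_G=P^+G$ on $(H_p^+)^n$.

The main theorem of C\^amara and Partington \cite[Thm.~6.6]{CP17} says that a scalar ATTO is equivalent after extension to the Toeplitz operator with symbol
\beq\label{eq:tri}
\begin{pmatrix}\ol\theta I_k&0\\ g&\alpha I_l\end{pmatrix},
\eeq
where $k=l=1$. It was applied to spectra in \cite{CP16}, and extended to matrix-valued and to certain unbounded symbols by O'Loughlin \cite{ryan}; see also \cite{KC} and the recent survey \cite{CP26}. All these results start from the truncated operator. The results known to us that start from a $2\times2$ symbol $G$ need additional structure: a solution of $G\phi_+=\phi_-$ in corona pairs \cite{CDR}, a rational row or column \cite{PRD}, or membership of a subalgebra of the Wiener algebra \cite{voronin}.

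We show that no such structure is needed. \emph{If $n=k+l$ with $k,l\ge1$, then every invertible $G\in L_\infty^{n\times n}$ can be written as
\[
G=G_-\begin{pmatrix}\ol\theta I_k&0\\ g&\alpha I_l\end{pmatrix}G_+,
\]
where $G_\pm$ are invertible over $H_\infty^\pm$ and $\theta,\alpha$ are interpolating Blaschke products} (Theorem~\ref{thm:main}). Thus, up to equivalence after extension, the scalar ATTO are exactly the $2\times2$ Toeplitz operators with invertible symbol. Since the Blaschke products are interpolating, each of these operators is also equivalent after extension to a matrix of divided differences on $\ell_p$. For $p\ne2$ a Toeplitz operator with non-invertible symbol is never equivalent after extension to an ATTO.

The proof starts from the solution of the Douglas--Rudin problem by Bourgain \cite{bourgain} and Barclay \cite{barclay}, and adds two ingredients. One is an algebraic argument with Laurent polynomials, which produces the triangular shape. The other is an exact counterpart of Jones's theorem \cite{jones81} on approximation by quotients of interpolating Blaschke products.

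\bigskip

Section~\ref{sec:2} fixes the notions of equivalence and records the known results on which we build. Section~\ref{sec:3} takes place on the disc, and shows how to replace inner functions by interpolating Blaschke products. The triangular form is obtained in Section~\ref{sec:4}, and its consequences for operators are drawn in Section~\ref{sec:5}. Lastly, Section~\ref{sec:6} shows that the size of the blocks cannot be reduced independently of $p$, and states the case that we leave open.

\section{Equivalence of operators and of symbols}\label{sec:2}

For a commutative ring $\mathcal A$ we write $GL_n(\mathcal A)$ for the invertible $n\times n$ matrices over $\mathcal A$, and $SL_n(\mathcal A)$ for those of determinant $1$. We put $H_\infty^-=\ol{H_\infty^+}$. For inner functions, $\alpha\preceq\theta$ means that $\alpha$ divides $\theta$.

\begin{defn}
Bounded operators $T$ and $S$ between Banach spaces are \emph{equivalent} if $T=ESF$ with $E,F$ invertible. They are \emph{equivalent after extension} {\rm\cite{BT}}, written $T\simast S$, if $T\oplus I_X$ and $S\oplus I_Y$ are equivalent for some Banach spaces $X,Y$.

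For $G,G'\in L_\infty^{n\times n}$ we write $G\approx G'$ if $G=G_-G'G_+$ with $G_\pm\in GL_n(H_\infty^\pm)$.
\end{defn}

Both $\simast$ and $\approx$ are equivalence relations. If $G\approx G'$, then $T_G=T_{G_-}T_{G'}T_{G_+}$, so $T_G$ and $T_{G'}$ are equivalent for every $p$. Scalar relations $\rho\approx\rho'$ may be multiplied together, conjugated, and multiplied into matrix relations.

The following is the theorem of \cite{CP17}, in the rectangular form that we need. The short proof works equally well on the disc.

\begin{thm}\label{thm:CP}
If $G$ is the matrix \eqref{eq:tri}, then $T_G\simast A_g^{\alpha,\theta}$.
\end{thm}

\begin{proof}
Write the argument of $T_G$ as $(\phi+\theta\phi_1,\phi_2)$ with $\phi\in(K_\theta)^k$, and describe its image $(\psi_1,\psi_2)$ by $(P_\alpha\psi_2,\psi_1,T_{\ol\alpha}\psi_2)$. Acting on $(\phi,\phi_1,\phi_2)$, the operator becomes
\[
\begin{pmatrix}I&P_\alpha T_{g\theta}&0\\0&I&0\\0&0&I\end{pmatrix}
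\begin{pmatrix}A_g^{\alpha,\theta}&0&0\\0&I&0\\0&0&I\end{pmatrix}
\begin{pmatrix}I&0&0\\0&I&0\\T_{\ol\alpha g}&T_{\ol\alpha g\theta}&I\end{pmatrix},
\]
and the first and last factors are invertible.
\end{proof}

We also use the next result, due to Bourgain for $n=1$ and to Barclay in general. They prove it for all bounded $G$ with log-integrable determinant.

\begin{thm}\label{thm:BB}{\rm\cite{bourgain,barclay}}
Every $G\in GL_n(L_\infty)$ has the form $H^*K$ with $H,K\in(H_\infty^+)^{n\times n}$.
\end{thm}

Here $H$ and $K$ are invertible over $L_\infty$, so their outer factors $H_o,K_o$ belong to $GL_n(H_\infty^+)$. Inner--outer factorisation therefore gives
\beq\label{eq:BB}
G=H_o^*\,\Theta_1^*\Theta_2\,K_o,
\eeq
with $\Theta_1,\Theta_2$ square inner matrices.

\section{Inner functions and interpolating Blaschke products}\label{sec:3}

A conformal map between the disc and the half-plane preserves inner functions, interpolating Blaschke products and the relation $\approx$. In this section we work on $\DD$ and write $H^\infty=H^\infty(\DD)$. Standard facts may be found in \cite{garnett}. The letter $c$ denotes positive constants that may vary.

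Let $C$ be a Blaschke product with zeros $w_1,w_2,\dots$, listed with multiplicity so that $|w_j|$ is non-decreasing. Put
\[
b_j(z)=\frac{z-w_j}{1-\ol{w_j}z},\qquad
\kappa_j(z)=\frac{1-|w_j|^2}{1-\ol{w_j}z}=1+\ol{w_j}\,b_j(z),
\]
and, for $0<r<1$,
\[
\gO_r=\{z\in\DD:|b_j(z)|\ge r\ \hbox{for all } j\}.
\]
We call $C$ a \emph{CN product} (Carleson--Newman) if
\beq\label{eq:CN}
\sup_{z\in\DD}\sum_j\bigl(1-|b_j(z)|^2\bigr)<\infty .
\eeq
Equivalently, $\sum(1-|w_j|)\delta_{w_j}$ is a Carleson measure; equivalently again, $C$ is a finite product of interpolating Blaschke products \cite{MS79}. By \eqref{eq:CN}, $|C|$ is then bounded away from zero on each $\gO_r$. Constants and finite products are allowed, in which case the limits in $L$ below are trivial.

We begin with a well-known criterion.

\begin{lem}\label{lem:CN}
Let $C$ be a CN product. If $\Phi\in H^\infty$ is bounded away from zero on some $\gO_r$, then the inner factor of $\Phi$ is a CN product.
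\end{lem}

\begin{proof}
Suppose that the hyperbolic disc of radius $R$ about $z$ misses $\gO_r$, so that it is covered by the sets $\{|b_j|<r\}$. Integrate $1-|(w-z)/(1-\ol zw)|^2$ over this disc with respect to hyperbolic area. The integral is at most $c\sum_j(1-|b_j(z)|^2)$, while its value depends only on $R$ and tends to infinity with $R$. Hence there is an $R$ such that every point of $\DD$ is within distance $R$ of $\gO_r$.

Let $a$ run over the zeros of $\Phi$, and let $S$ be its singular factor. On $\gO_r$ we have
\[
\sum_a\Bigl(1-\Bigl|\frac{z-a}{1-\ol az}\Bigr|^2\Bigr)+2\log\frac1{|S(z)|}\le2\log\frac{\|\Phi\|_\infty}{|\Phi(z)|}\le c.
\]
Each term on the left changes by a bounded factor when $z$ moves a distance at most $R$. The left-hand side is thus bounded on $\DD$, so the zeros satisfy \eqref{eq:CN} and $S$ is constant.
\end{proof}

The next two lemmas follow Jones's solution of the $\ol\partial$-equation \cite{jones83} and the work of Vinogradov \cite{vinogradov}, who proved Lemma~\ref{lem:V} for interpolating $D$ with $D^2$ in place of $D^3$. We include proofs because the weights are needed again later.

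\begin{lem}\label{lem:weights}
Let $C$ be a CN product and $0<r<1$. For $j\le L$ put
\[
\Psi_j=\Psi_{j,L}=\kappa_j\prod_{j<m\le L}(1-\kappa_m/4)^2 .
\]
Then $\Psi_j\in H^\infty\cap C^2\ol{H^\infty}$, we have $\sum_{j\le L}|\kappa_j\Psi_j|\le16/3$ on $\ol\DD$, and $|\Psi_j|\ge c$ on $\{|b_j|\le r\}$, where $c$ depends only on $C$ and $r$.
\end{lem}

\begin{proof}
The first statement holds because $\kappa_m$ and $1$ lie in $b_m\ol{H^\infty}$. For $|z|\le1$,
\beq\label{eq:re}
2\real\kappa_m(z)=1-|w_m|^2+\frac{(1-|w_m|^2)(1-|w_mz|^2)}{|1-\ol{w_m}z|^2}\ge|\kappa_m(z)|^2 .
\eeq
So $a_m:=|1-\kappa_m/4|^2\le1-\frac3{16}|\kappa_m|^2$, and the second statement follows from the telescoping sum $\sum_{j\le L}(1-a_j)\prod_{j<m\le L}a_m\le1$.

Now let $|b_j(z)|\le r$, so that $|\kappa_j(z)|\ge1-r$. For $m>j$ we have
\[
1-|w_mz|^2\le(1-|w_j|^2)+(1-|z|^2)\le c(1-|z|^2).
\]
Thus $\sum_{m>j}\real\kappa_m(z)\le c$, by \eqref{eq:re} and \eqref{eq:CN}. Since $0\le\real\kappa_m\le2$, we have $|1-\kappa_m/4|\ge\exp(-\real\kappa_m/2)$, and the lower bound follows.
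\end{proof}

\begin{lem}\label{lem:V}
Let $D$ be a CN product. For each $e\in H^\infty$ there is an $F\in H^\infty\cap D^3\ol{H^\infty}$ with $e-F\in DH^\infty$ and $\|F\|_\infty\le c\|e\|_\infty$, where $c$ depends only on $D$.
\end{lem}

\begin{proof}
If $D$ is interpolating, use Lemma~\ref{lem:weights} with $C=D$ and set
\[
F_L(z)=\sum_{j\le L}e(w_j)\frac{D(z)}{D'(w_j)(z-w_j)}\,\frac{\Psi_j(z)}{\Psi_j(w_j)} .
\]
This function lies in $H^\infty\cap D^3\ol{H^\infty}$ and agrees with $e$ at $w_1,\dots,w_L$. On $\TT$ we have $|D'(w_j)(z-w_j)|^{-1}\le c|\kappa_j(z)|$, so $\|F_L\|_\infty\le c\|e\|_\infty$. Take $F$ to be a weak$^*$ cluster point.

If the lemma holds for $D_1$ and $D_2$, write $e=F_1+D_1e_1$ and $e_1=F_2+D_2e_2$. Then $F=F_1+D_1F_2$ works for $D_1D_2$.
\end{proof}

We now separate the region where an inner function is large from the rest of the disc. The stopping-time argument is of the kind used by Carleson and by Marshall \cite{marshall}.

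\begin{lem}\label{lem:cut}
For each inner function $\theta$ there are a CN product $C$, a number $r\in(0,1)$ and a smooth function $\sigma:\DD\to[0,1]$ such that

(i) at each point of $\gO_r$, either $\sigma=1$, or $\sigma=0$ and $|\theta|\ge1/2$;

(ii) $\nabla\sigma=0$ on $\gO_r$, and $|\nabla\sigma(z)|\le c/(1-|z|)$ on $\DD$;

(iii) $\sigma$ has radial limit $0$ almost everywhere.
\end{lem}

\begin{proof}
Give $\TT$ length $1$. For a dyadic arc $I$ consider the box
\[
Q_I=\{t\zeta:\zeta\in\ol I,\ |I|/2\le1-t\le|I|\},
\]
and pick an interior point $w_I$. Call $I$ \emph{low} if $|\theta|<1/2$ somewhere on $Q_I$, and \emph{high} if $|\theta(w_I)|\ge1-\eta$, where $\eta\le1/4$ is to be chosen. For a high arc $I$ the function
\[
f(z)=(\theta(z)-\theta(w_I))\frac{(1-|w_I|^2)^{1/2}}{1-\ol{w_I}z}
\]
satisfies $\|f\|_2^2=1-|\theta(w_I)|^2\le2\eta$. Its non-tangential maximal function is at least $c|I|^{-1/2}$ on every low arc $J\subset I$. By the maximal theorem we may fix $\eta$ so that the low subarcs of a high arc cover at most half of it. In particular no arc is both low and high.

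Colour the low arcs black and the high arcs white. Working downwards, give every other arc the colour of its parent, with $\TT$ black if it is neither low nor high. On white boxes $|\theta|\ge1/2$.

Let $\mathcal E$ be the family of arcs whose colour differs from that of their parent. Its white members are high and its black members are low, and the colours alternate along nested chains in $\mathcal E$. The total length therefore at least halves every two layers, and
\[
\sum_{J\in\mathcal E,\ J\subset I}|J|\le c|I|\qquad\hbox{for every dyadic } I.
\]
Let $\mathcal F$ consist of the dyadic arcs that are contained in some $J\in\mathcal E$ and share an endpoint with $J$. Then $\mathcal F$ satisfies the same packing condition. Indeed, each $J\subset I$ contributes at most $3|J|$, and the members of $\mathcal F$ in $I$ that come from larger $J$ share an endpoint with $I$. So the points $w_I$, $I\in\mathcal F$, are the zeros of a CN product $C$.

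If two boxes of different colours share a side, then one of their arcs is in $\mathcal F$. This is clear for a parent and child. For adjacent arcs of equal length, the colour changes between their smallest common ancestor and one of them, and the arc at which it changes has their common endpoint as an endpoint.

Take a smooth non-negative partition of unity $(\chi_I)$ on $\DD$ such that $|\nabla\chi_I|\le c/|I|$ and the support of $\chi_I$ meets only boxes touching $Q_I$. Let $\sigma$ be the sum of the $\chi_I$ over black $I$. If all boxes touching $Q_I$ have the colour of $I$, then $\sigma$ is constant on $Q_I$, equal to $1$ for black and $0$ for white. Every other box lies within a fixed hyperbolic distance of a zero of $C$, by the previous paragraph. This gives (i) and (ii) for suitable $r$. Finally, (iii) holds at every point where $|\theta|\to1$ non-tangentially.
\end{proof}

\begin{thm}\label{thm:ratio}
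For every inner function $\theta$ there are CN products $C_1,C_2$ with $\theta\approx C_1\ol{C_2}$.
\end{thm}

\begin{proof}
Take $C,r,\sigma$ from Lemma~\ref{lem:cut}, and fix $r'\in(r,1)$. We first approximate $\sigma$ by a meromorphic function. Write $\ol\partial\sigma=\sum_j\phi_j$, where $\phi_j$ is carried by $\{|b_j|<r\}$ and $|\phi_j|\le c/(1-|w_j|)$. Then $\sum_j\|\phi_j\|_{L^1(\DD)}<\infty$, and for $|z|\le1$
\[
\iint\frac{|\phi_j(w)|}{|z-w|}\,dA(w)\le\frac{c(1-|w_j|)}{1-|w_j|+|z-w_j|}\le c|\kappa_j(z)| .
\]
For a positive integer $N$, define
\[
u_L(z)=\frac1\pi\sum_{j\le L}\iint\frac{\phi_j(w)}{z-w}\,\frac{b_j(w)^N\,\Psi_j(z)}{b_j(z)^N\,\Psi_j(w)}\,dA(w).
\]
By Lemma~\ref{lem:weights}, the restriction of $u_L$ to $\TT$ lies in $C^2\ol{H^\infty}$, and
\beq\label{eq:uL}
|u_L(z)|\le c\,r^N\max_{j\le L}|b_j(z)|^{-N}\qquad(|z|\le1),
\eeq
with $c$ independent of $L$ and $N$.

The function $f_L=C^N(\sigma-u_L)$ is bounded and continuous in $\DD$, with radial limits $-C^Nu_L$. In the sense of distributions, $\ol\partial f_L=C^N\sum_{j>L}\phi_j$. Applying the Cauchy--Pompeiu formula on discs that increase to $\DD$, we obtain
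\[
-\frac1{2\pi i}\int_\TT\frac{C^Nu_L}{\zeta-z}\,d\zeta+\frac1\pi\iint_\DD\frac{\ol\partial f_L(w)}{z-w}\,dA(w)=
\begin{cases}f_L(z),&|z|<1,\\0,&|z|>1.\end{cases}
\]
The area integral tends to $0$ as $L\to\infty$, since $\ol\partial f_L\to0$ in $L^1$ and its support leaves every compact set. Along a subsequence, $-u_L$ converges weak$^*$ on $\TT$ to some $u\in C^2\ol{H^\infty}$. The formula shows that $C^Nu\in H^\infty$, and that $f_L\to C^Nu$ pointwise in $\DD$. Thus $u$ extends meromorphically to $\DD$, and \eqref{eq:uL} gives
\[
|u|\le c\,r^N\ \hbox{ on }\TT,\qquad|u-\sigma|\le c\,(r/r')^N\ \hbox{ on }\gO_{r'} .
\]

Now consider the $H^\infty$ functions
\[
\Phi_1=C^N(\theta-2u),\qquad\Phi_2=C^2-2\theta\cdot(C^2\ol u).
\]
On $\gO_{r'}$ we have $|\theta-2\sigma|\ge1/2$, and $|C|$ is bounded away from zero. Also $\|\Phi_2-C^2\|_\infty\le c\,r^N$. So for large $N$ both $\Phi_1$ and $\Phi_2$ are bounded away from zero on $\gO_{r'}$, and their inner factors $J_1,J_2$ are CN products by Lemma~\ref{lem:CN}.

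On $\TT$ we have $\Phi_1=\theta C^{N+2}\ol{\Phi_2}$, and $|\Phi_1|=|\Phi_2|\ge1/2$ for large $N$. The two functions thus have the same outer factor $h$, which is invertible in $H^\infty$, and
\[
\theta=J_1J_2\,\ol C^{\,N+2}\,h/\ol h .\qedhere
\]
\end{proof}

It remains to separate the zeros. Marshall and Stray \cite{MS96} showed that a CN product can be approximated uniformly by interpolating ones. We need a perturbation that stays in the same class for $\approx$.

\begin{lem}\label{lem:sep}
Let $D$ be a CN product, and let $\Omega$ be inner with $D^3\preceq\Omega\preceq D^\nu$ for some integer $\nu$. Then $\Omega\approx B$ for an interpolating Blaschke product $B$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ is not constant. It is a product of, say, $s$ interpolating Blaschke products. Surround its zeros by hyperbolic discs of one radius, so small that no $s+1$ of them have a connected union; this is possible because the zeros of each factor are separated. Choose $\epsilon\in(0,1)$ with $|\Omega|\ge\epsilon$ outside these discs. Each component $U$ of $\{|\Omega|<\epsilon\}$ is then relatively compact in $\DD$, and is simply connected by the maximum principle. The map $\Omega:U\to\epsilon\DD$ is proper of degree at most $s$, so it has at most $s-1$ critical values.

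Let $0<t<\epsilon/(s+1)$. The discs $V_m=\{|w-mt|<t/2\}$, $1\le m\le s$, are disjoint. Give each $U$ a label $m$ such that $V_m$ contains no critical value of $\Omega|_U$. Let $D_m$ be the factor of $D$ formed from its zeros in the components labelled $m$.

A divisor of $D$ has modulus at least $|\Omega|$. It therefore has modulus at least $\epsilon$ outside the components, and also on every component in which it has no zero. Hence $|D_m|+|D/D_m|\ge\epsilon$. By the corona theorem there are $x_m,y_m\in H^\infty$, bounded in terms of $\epsilon$ alone, with $x_mD_m+y_mD/D_m=1$.

Apply Lemma~\ref{lem:V} to $e=\sum_m m\,y_mD/D_m$. We obtain $F\in H^\infty\cap D^3\ol{H^\infty}$ with $F-m\in D_mH^\infty$ for each $m$, and with $\|F\|_\infty\le M$, where $M$ does not depend on $t$. On a component labelled $m$,
\beq\label{eq:Fm}
|F-m|\le(M+s)|D_m|\le\frac{M+s}{\epsilon}\,|D|\le\frac{M+s}\epsilon\,|\Omega|^{1/\nu}.
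\eeq
Fix $t$ so small that $tM<\epsilon/2$, and that the right-hand side of \eqref{eq:Fm} is at most $1/8$ whenever $|\Omega|\le(M+s+1)t$.

Put $\Phi=\Omega-tF$ and $h=1-t\,\Omega\ol F$. Since $D^3\preceq\Omega$, we have $\Omega\ol F\in H^\infty$, so $h$ is invertible in $H^\infty$. As $\Phi=\Omega\ol h$ on $\TT$, the function $B=\Phi/h$ is inner and $B\approx\Omega$.

If $B$ had a non-trivial singular factor, it would tend to $0$ along some radius. A terminal segment of that radius would then lie in $\{|\Omega|<\epsilon\}$, hence in a single $U$, which is impossible. So $B$ is a Blaschke product.

Let $B(z_0)=0$ and $w_0=\Omega(z_0)=tF(z_0)$. Then $|w_0|\le tM$, so $z_0$ lies in a component, with label $m$ say, and $|w_0-mt|\le t/8$ by \eqref{eq:Fm}. Thus $\Omega$ has an inverse branch $\tau$ on $\{|w-w_0|<t/4\}\subset V_m$ with $\tau(w_0)=z_0$. On this disc $|F\circ\tau-m|\le1/8$, so Cauchy's estimate gives
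\[
|(\Phi\circ\tau)'(w_0)|=|1-t(F\circ\tau)'(w_0)|\ge1/2 .
\]
By the Schwarz--Pick lemma, $|\tau'(w_0)|\le4(1-|z_0|^2)/t$. Therefore
\[
(1-|z_0|^2)|B'(z_0)|\ge\frac t{8\|h\|_\infty}
\]
at every zero of $B$, which is Carleson's interpolation condition.
\end{proof}

We can now strengthen Bourgain's theorem for invertible functions.

\begin{cor}\label{cor:scalar}
If $\rho$ is invertible in $L_\infty$, then $\rho\approx B_1\ol{B_2}$ for some interpolating Blaschke products $B_1,B_2$.
\end{cor}

\begin{proof}
By \eqref{eq:BB} and Theorem~\ref{thm:ratio}, $\rho\approx C_1\ol{C_2}$ with CN products $C_1,C_2$. Apply Lemma~\ref{lem:sep} to $C_1D^3$ and $C_2D^3$, where $D=C_1C_2$.
\end{proof}

\section{Reduction of matrix symbols to triangular form}\label{sec:4}

We return to the half-plane and fix $n=k+l$ with $k,l\ge1$. Let
\[
\gR=\{f\in L_\infty:\ \omega f\in H_\infty^+\hbox{ and }\omega\ol f\in H_\infty^+\hbox{ for some inner }\omega\}.
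\]
This is an algebra, closed under conjugation and containing the inner functions. It is dense in $L_\infty$, because quotients of inner functions are dense among unimodular functions \cite{DR}.

If $f\in\gR$ is invertible in $L_\infty$, then $1/f\in\gR$. Indeed, $\omega f=\omega_1h$ with $\omega_1$ inner and $h$ invertible in $H_\infty^+$, so $\omega_1/f\in H_\infty^+$; the same applies to $\ol f$.

\begin{lem}\label{lem:R}
(i) Every $G\in SL_n(L_\infty)$ satisfies $G\approx X$ for some $X\in SL_n(\gR)$.

(ii) The group $SL_n(\gR)$ is generated by the elementary matrices $I+xE_{jm}$, where $j\ne m$, $x\in\gR$, and $E_{jm}$ are the matrix units.
\end{lem}

\begin{proof}
(i) Use \eqref{eq:BB}. The entries of a square inner matrix $\Theta$ lie in $\gR$, since $(\det\Theta)\Theta^*$ is its adjugate. Put $h_+=\det K_o$ and $h_-=\det H_o^*$. Then $h_-h_+\det\Theta_2=\det\Theta_1$, so $\ol{h_+}\det\Theta_1\in H_\infty^+$. Hence $h_+\in\gR$, and then $h_-\in\gR$ as well. Take
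\[
X=\diag(h_-,1,\dots,1)\,\Theta_1^*\Theta_2\,\diag(h_+,1,\dots,1).
\]

(ii) This is the usual stable rank argument. The invertible elements of $L_\infty$ form a dense open set, so the invertible elements of $\gR$ are dense too. If $(a_j)$ is the first column of an invertible matrix over $\gR$, choose $y_j\in\gR$ with $\sum y_ja_j=1$. After a small perturbation of $y_1$, both $y_1$ and $\sum y_ja_j$ are invertible, and so is $a_1+\sum_{j>1}y_1^{-1}y_ja_j$. Row operations thus produce an invertible pivot, and Gaussian elimination leads to a diagonal matrix of determinant $1$. By Whitehead's lemma this is a product of elementary matrices.
\end{proof}

The idea now is to treat a highly divisible inner function as an indeterminate $t$, and the elements of $\gR$ as constants. Let $\gG_\pm$ be the group of matrices in $SL_n(\gR[t^{\pm1}])$ with constant term $I$. Let $\mathcal T$ be the semigroup of matrices
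\beq\label{eq:Lambda}
\Lambda(t)=\begin{pmatrix}t^{-lN}I_k&0\\g(t)&t^{kN}I_l\end{pmatrix},
\eeq
where $N\ge0$ is an integer and $g$ has entries in $\gR[t,t^{-1}]$.

\begin{lem}\label{lem:group}
For each $X\in SL_n(\gR)$ there are $X_\pm\in\gG_\pm$ such that $X_-XX_+$ has the form \eqref{eq:Lambda} with $N\ge1$.
\end{lem}

\begin{proof}
Let $\gS$ be the set of $X\in SL_n(\gR)$ for which $\gG_-X\gG_+$ meets $\mathcal T$. We show in three steps that $\gS=SL_n(\gR)$.

\smallskip
(i) \emph{$\gS$ is a group.} Let $\Lambda=X_-XX_+$ and $\Lambda'=Y_-YY_+$ be in $\mathcal T$, with exponents $N$ and $N'$. Then
\[
X_+(1/t)^{-1}X^{-1}X_-(1/t)^{-1}=\Lambda(1/t)^{-1}\in\mathcal T,
\]
so $X^{-1}\in\gS$. Next put $Z=XX_+$ and take $d>\deg Z+\deg Z^{-1}$. The matrix $Z(Y_-(t^d)-I)Z^{-1}$ contains only negative powers of $t$, so $ZY_-(t^d)Z^{-1}\in\gG_-$. The identity
\[
\Lambda(t)\Lambda'(t^d)=\bigl[X_-\,ZY_-(t^d)Z^{-1}\bigr]\;XY\;\bigl[Y^{-1}X_+Y\,Y_+(t^d)\bigr]
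\]
shows that $XY\in\gS$, with exponent $N+dN'$.

\smallskip
(ii) \emph{$\gS$ contains a constant matrix $W$, with exponent $1$, that does not preserve $0\oplus\CC^l$.} Let $\Lambda_0$ be \eqref{eq:Lambda} with $N=1$ and
\[
g(t)=\bigl(t^{ml-jk}\bigr)_{0\le j<l,\ 0\le m<k}.
\]
Regard $t$ as the variable on $\TT$. The corresponding ATTO takes $k$ polynomials $\phi_m$ of degree less than $l$, forms $\sum t^{ml}\phi_m$, and cuts its $kl$ coefficients into $l$ consecutive blocks of length $k$. This is a bijection, so $T_{\Lambda_0}$ is invertible by Theorem~\ref{thm:CP}.

By Birkhoff's theorem (see \cite{CG}), a matrix in $SL_n(\CC[t,t^{-1}])$ is a product of a matrix in $GL_n(\CC[t^{-1}])$, a diagonal matrix of powers of $t$, and a matrix in $GL_n(\CC[t])$. For $\Lambda_0$ these powers vanish, since $T_{\Lambda_0}$ is invertible. After normalising, $\Lambda_0=W_-WW_+$ with $W_\pm\in\gG_\pm$ and $W\in SL_n(\CC)$. Thus $W\in\gS$.

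Let $e$ be the last basis vector of $\CC^k$. The polynomial vector
\[
\phi(t)=\bigl(t^le,\ -(t^{(l-1-j)k})_{0\le j<l}\bigr)
\]
satisfies $\Lambda_0\phi=(e,0)$. So $WW_+\phi=W_-^{-1}(e,0)$ is a polynomial in both $t$ and $t^{-1}$, and is therefore constant. This gives $W\phi(0)=(e,0)$, although $\phi(0)\in0\oplus\CC^l$.

\smallskip
(iii) The stabiliser $\mathcal P$ of $0\oplus\CC^l$ in $GL_n(\CC)$ consists of the block lower triangular matrices. Conjugation by these preserves $\gG_\pm$ and $\mathcal T$, hence $\gS$. Conjugation by $W$ preserves $\gS$ too, by (i). Since $\mathcal P$ is a maximal subgroup of $GL_n(\CC)$ \cite[\S29]{humphreys}, the group $\gS$ is normalised by all of $GL_n(\CC)$, and in particular by the permutation matrices. It contains $I+xE_{n1}$ for each $x\in\gR$, with exponent $0$. So it contains all elementary matrices, and $\gS=SL_n(\gR)$ by Lemma~\ref{lem:R}.

\smallskip
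Finally, applying (i) to $X=(XW^{-1})W$ gives a representation with $N\ge1$.
\end{proof}

Putting together Lemmas~\ref{lem:R} and \ref{lem:group} with the results of Section~\ref{sec:3}, we arrive at our main result.

\begin{thm}\label{thm:main}
Let $G\in GL_n(L_\infty)$, where $n=k+l$ and $k,l\ge1$. There are interpolating Blaschke products $\theta,\alpha$, a matrix $g\in L_\infty^{l\times k}$ and $G_\pm\in GL_n(H_\infty^\pm)$ such that
\[
G=G_-\begin{pmatrix}\ol\theta I_k&0\\g&\alpha I_l\end{pmatrix}G_+ .
\]
When $k=l$, one can take $\alpha=\theta$ if and only if $\det G\approx1$.
\end{thm}

\begin{proof}
Choose a measurable $\rho$ with $\rho^n=\det G$. By Corollary~\ref{cor:scalar}, $\rho\approx B_1\ol{B_2}$ with $B_1,B_2$ interpolating. By Lemma~\ref{lem:R}, $G/\rho\approx X\in SL_n(\gR)$. Take $X_-XX_+=\Lambda$ as in Lemma~\ref{lem:group}.

The coefficients of $X_\pm$ involve only finitely many elements $f\in\gR$. Choose an inner $\gamma$ such that $\gamma f,\gamma\ol f\in H_\infty^+$ for all of them. If $\omega$ is inner and $\gamma\preceq\omega$, then substituting $t=\omega$ gives $X_\pm(\omega)\in SL_n(H_\infty^\pm)$. Hence
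\beq\label{eq:GL}
G\approx B_1\ol{B_2}\,\Lambda(\omega).
\eeq

By Theorem~\ref{thm:ratio}, $\gamma C_2\approx C_1$ for some CN products $C_1,C_2$. Put
\[
\omega=(\gamma C_2B_1B_2)^4,\qquad D=C_1B_1B_2,
\]
so that $\omega\approx D^4$. The right-hand side of \eqref{eq:GL} is block lower triangular. Its diagonal blocks are $d_1I_k$ and $d_2I_l$, where
\[
\ol{d_1}\approx\Omega_1:=\ol{B_1}B_2D^{4lN},\qquad d_2\approx\Omega_2:=B_1\ol{B_2}D^{4kN}.
\]
Both $\Omega_1$ and $\Omega_2$ are inner, are divisible by $D^3$, and divide a power of $D$. By Lemma~\ref{lem:sep}, $d_1\approx\ol\theta$ and $d_2\approx\alpha$ with $\theta,\alpha$ interpolating. Multiplying on both sides by the corresponding diagonal matrices gives the required form.

Suppose that $k=l$ and $\det G\approx1$. After multiplying $G$ by diagonal matrices in $GL_n(H_\infty^\pm)$, we may assume that $\det G=1$. We then take $\rho=B_1=B_2=1$, so that $\Omega_1=\Omega_2$ and we may choose $\alpha=\theta$. The converse follows on taking determinants.
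\end{proof}

If one does not ask for interpolating Blaschke products, the reduction can be quite explicit. Let $a,b,c,d\in\gR$, with $ad-bc=1$ and $b$ invertible. For every inner $\omega$,
\begin{multline*}
\begin{pmatrix}1+\ol\omega d&-\ol\omega b\\\ol\omega d^2/b&1-\ol\omega d\end{pmatrix}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
\begin{pmatrix}1-\omega a&-\omega b\\\omega a^2/b&1+\omega a\end{pmatrix}\\
=\begin{pmatrix}\ol\omega&0\\(\omega a-1+\ol\omega d)/b&\omega\end{pmatrix},
\end{multline*}
and the first and third factors lie in $SL_2(H_\infty^-)$ and $SL_2(H_\infty^+)$ once $\omega$ is sufficiently divisible.

\section{Equivalence after extension of block Toeplitz operators and ATTO}\label{sec:5}

Theorems~\ref{thm:CP} and \ref{thm:main} give the converse of the C\^amara--Partington theorem at once.

\begin{thm}\label{thm:eae}
Let $G\in GL_n(L_\infty)$, where $n=k+l$ and $k,l\ge1$. There are interpolating Blaschke products $\theta,\alpha$ and a matrix $g\in L_\infty^{l\times k}$ such that
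\[
T_G\simast A_g^{\alpha,\theta}\qquad\hbox{for every }p\in(1,\infty).
\]
In particular, for $G\in GL_2(L_\infty)$ the operator $T_G$ is equivalent after extension to a scalar ATTO, and to a scalar TTO if $\det G\approx1$.
\end{thm}

For arbitrary $n$, the choice $k=1$ gives a column of $n-1$ scalar ATTO, all defined on one scalar model space. The theorem also says something new about ATTO themselves: by Theorem~\ref{thm:CP}, every ATTO is equivalent after extension to one whose inner functions are interpolating Blaschke products.

This leads to a discrete model. Let $(w_m)$ and $(z_j)$ be the zeros of $\theta$ and $\alpha$ in Theorem~\ref{thm:eae}, let $1/p+1/p'=1$, and put
\[
\widehat g(z)=\frac1{2\pi i}\int_\RR g(\xi)\Bigl(\frac1{\xi-z}-\frac\xi{1+\xi^2}\Bigr)d\xi\qquad(z\notin\RR).
\]

\begin{cor}\label{cor:loewner}
For every $G\in GL_n(L_\infty)$, $n\ge2$, and every $p\in(1,\infty)$, the operator $T_G$ is equivalent after extension to the bounded operator from $\ell_p(\CC^k)$ to $\ell_p(\CC^l)$ with matrix
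\[
\left[(\imag z_j)^{1/p}\ \frac{\widehat g(z_j)-\widehat g(\ol{w_m})}{z_j-\ol{w_m}}\ (\imag w_m)^{1/p'}\right]_{j,m}.
\]
\end{cor}

\begin{proof}
By the Shapiro--Shields theorem \cite{SS}, the map
\beq\label{eq:SS}
f\mapsto\bigl((\imag z_j)^{1/p}f(z_j)\bigr)_j
\eeq
is an isomorphism of $K_\alpha$ onto $\ell_p$, indexed by the zeros of $\alpha$. By duality, the functions $(\imag w_m)^{1/p'}(\xi-\ol{w_m})^{-1}$ form a basis of $K_\theta$ equivalent to the standard basis of $\ell_p$. The value of $P_\alpha\bigl(g/(\xi-\ol{w_m})\bigr)$ at $z_j$ is
\[
\frac1{2\pi i}\int_\RR\frac{g(\xi)\,d\xi}{(\xi-z_j)(\xi-\ol{w_m})}=\frac{\widehat g(z_j)-\widehat g(\ol{w_m})}{z_j-\ol{w_m}} .\qedhere
\]
\end{proof}

We turn to the hypothesis that $G$ is invertible. For $p\ne2$ it is exactly the right one.

\begin{thm}\label{thm:iff}
Let $1<p<\infty$ with $p\ne2$, and let $G\in L_\infty^{n\times n}$, where $n=k+l$ and $k,l\ge1$. The following are equivalent:

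(i) $G\in GL_n(L_\infty)$;

(ii) $T_G$ is equivalent after extension to an $l\times k$ ATTO;

(iii) $T_G$ is equivalent after extension to an operator whose domain is isomorphic to a closed subspace of $\ell_p$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:eae} shows that (i) implies (ii). Since the matrix \eqref{eq:tri} is invertible, Theorem~\ref{thm:CP} and Corollary~\ref{cor:loewner} show that (ii) implies (iii).

Suppose that (iii) holds, say $T_G\oplus I=E(S\oplus I)F$, but that (i) fails. Given $\epsilon>0$, there are a unit vector $v\in\CC^n$ and a set $\Sigma\subset\RR$ of positive measure on which $|Gv|\le\epsilon$. Let $Y_0$ be the closed span in $H_p^+$ of
\[
(\xi+i)^{-2/p}\Bigl(\frac{\xi-i}{\xi+i}\Bigr)^{2^j},\qquad j\ge j_0 .
\]
On the circle these correspond to the lacunary powers $z^{2^j}$. By Zygmund's theorems on lacunary series \cite[Ch.~V, (6.5) and (8.20)]{zygmund} and H\"older's inequality, $Y_0$ is isomorphic to $\ell_2$, and for large $j_0$ there is an $M$ with $\|y\|_p\le M\|y\|_{L_p(\Sigma)}$ on $Y_0$.

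Let $h$ be outer, with $|h|=1$ on $\Sigma$ and $|h|=\epsilon/(1+M\|G\|_\infty)$ elsewhere. The space $Y=hY_0v$ is isomorphic to $\ell_2$, and for $f=hyv\in Y$
\[
\|Gf\|_p\le2\epsilon\|y\|_{L_p(\Sigma)}\le2\epsilon\|f\|_p .
\]
Write $F(f,0)=(x,x')$. Then $(Sx,x')=E^{-1}(T_Gf,0)$, so $\|x'\|\le c\,\epsilon\|f\|_p$ with $c$ independent of $\epsilon$. Since $F$ is bounded below, for small $\epsilon$ the map $f\mapsto x$ embeds $Y$ in the domain of $S$. This is impossible, because $\ell_p$ has no subspace isomorphic to $\ell_2$.
\end{proof}

For $p=2$ no hypothesis on the symbol is needed. The reason is a soft one, namely the diagonal form of operator ranges \cite{FW}; compare \cite{timotin}.

\begin{thm}\label{thm:hilbert}
Let $p=2$. Every bounded operator $T$ between separable Hilbert spaces is equivalent to a scalar ATTO with symbol in $H_\infty^+$. It is equivalent after extension to a scalar TTO if and only if $\dim\ker T=\dim\ker T^*$.
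\end{thm}

\begin{proof}
Let $d(x)$ be the largest power of $2$ not exceeding $x>0$, and let $d(0)=0$. By the spectral theorem, $|T|$ is the product of $d(|T|)$ and an invertible operator, and $d(|T|)$ has an orthonormal basis of eigenvectors. The polar decomposition now shows that $T$ is equivalent to an operator $\ell_2(J_1)\to\ell_2(J_2)$ that multiplies the coordinates in $J_1\cap J_2$ by bounded non-zero numbers $d_j$ and annihilates the others. Here $J_1\setminus J_2$ and $J_2\setminus J_1$ index bases of $\ker T$ and $\ker T^*$. If the two dimensions agree, we may take $J_1=J_2$ instead, with $d_j=0$ on the kernel.

Choose an interpolating sequence $(z_j)$ indexed by $J_1\cup J_2$. Let $\theta$ and $\alpha$ be the Blaschke products corresponding to $J_1$ and $J_2$. Take $g\in H_\infty^+$ with $g(z_j)=d_j$ on $J_1\cap J_2$ and $g(z_j)=0$ otherwise. In the coordinates \eqref{eq:SS}, $A_g^{\alpha,\theta}$ is the operator just described.

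Conversely, a TTO is complex symmetric \cite{sarason}, so its kernel and that of its adjoint have equal dimension. Both dimensions are preserved by $\simast$.
\end{proof}

In particular, for $p=2$, a bounded TTO with no bounded symbol is still equivalent after extension to a $2\times2$ Toeplitz operator with bounded symbol. Such TTO exist precisely when the inner function is not one-component \cite{looi,ma}.

\section{The size of the blocks}\label{sec:6}

It is natural to ask whether the condition $k+l=n$ in Theorem~\ref{thm:eae} can be improved, ideally to $k=l=1$ for all $n$. It cannot, even if one asks for only two values of $p$ and allows the equivalence operators to depend on $p$. We write $\ker_p$ for the kernel in $(H_p^+)^n$.

\begin{thm}\label{thm:sharp}
Let $1<q<p<\infty$ and $n\ge2$. There is a $G\in GL_n(L_\infty)$ such that no $l\times k$ ATTO with $k+l<n$ is equivalent after extension to $T_G$ for both exponents $p$ and $q$.
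\end{thm}

\begin{proof}
First let $G'\in L_\infty^{m\times m}$ be arbitrary. If $f\in\ker_pT_{G'}$ and $f(i)=0$, then H\"older's inequality gives $f/(\xi-i)\in(H_q^+)^m$ and $G'f/(\xi-i)\in(H_q^-)^m$. Therefore
\beq\label{eq:dim}
\dim\ker_pT_{G'}\le\dim\ker_qT_{G'}+m .
\eeq

Now let $\rho=(\xi+i)^{1/q}(\xi-i)^{-1/q}$, where $(\xi\pm i)^{1/q}$ is analytic in the upper and lower half-plane respectively. Then $(\xi+i)^{-1/q}\in\ker_pT_\rho$.

On the other hand, suppose that $f\in\ker_qT_\rho$, and put $u=(\xi+i)^{1/q}f=(\xi-i)^{1/q}\rho f$. The function $(u-u(i))/(\xi-i)$ lies in $H_q^+\cap H_q^-=\{0\}$, so $u$ is constant. As $(\xi+i)^{-1/q}\notin L_q$, we conclude that $f=0$.

Thus $G=\rho I_n$ has $\dim\ker_pT_G\ge n$ and $\ker_qT_G=\{0\}$. By Theorem~\ref{thm:CP} and \eqref{eq:dim}, an $l\times k$ ATTO with the same kernel dimensions must have $k+l\ge n$.
\end{proof}

One case is not decided here. For a single exponent $p\ne2$ and $G\in GL_n(L_\infty)$ with $n\ge3$, we do not know whether $T_G$ is always equivalent after extension to a scalar ATTO whose symbol and inner functions are allowed to depend on $p$.

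\end{document}
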